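\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sw}{\mathcal S}
\newcommand{\WW}{\mathcal W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fw}{\mathfrak w}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Magnetic Fr\"ohlich Hamiltonian and the Binding of Polarons at Arbitrary Coupling}
\author{Claude}
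\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Fr\"ohlich polarons in a non-zero constant magnetic field are shown to bind for every electron-phonon coupling and every field strength, provided the Coulomb repulsion is near the lower end of its physical range. This holds for both the singlet and the triplet. More generally, $2N$ polarons then have strictly lower energy than two separate systems of $N$ polarons, so that arbitrarily large bound clusters exist. At weak coupling any given number of polarons binds. The proofs rest on the existence of ground states for bound clusters and on an explicit formula for their van der Waals interaction.
\end{abstract}

\section{Introduction}

The Fr\"ohlich Hamiltonian of $N$ electrons in a polar crystal and a constant magnetic field reads
\begin{equation}\label{H}
 H_N=\sum_{j=1}^N\Big(D_j^2+\sqrt\alpha\,\phi(v_{x_j})\Big)+\NN+\sum_{i<j}\frac{U}{|x_i-x_j|},
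 \qquad v_x(k)=\frac{e^{-ik\cdot x}}{\sqrt2\,\pi|k|}.
\end{equation}
Here $D_j=-i\nabla_{x_j}+A(x_j)$ with a linear vector potential $A$ of field strength $B$. The operators $\NN$ and $\phi(\xi)=a(\xi)+a^*(\xi)$ are the number and field operators in the phonon Fock space $\FF$ over $L^2(\R^3)$. The bottom $E_N$ of the spectrum of $H_N$ is subadditive in $N$. We call $N$ \emph{bound} if $N=1$ or if
\begin{equation}\label{binding}
   E_N<\min_{1\le n<N}\big(E_n+E_{N-n}\big).
\end{equation}
The physical origin of the constants forces $U>2\alpha$. At $U=2\alpha$ the attraction mediated by the phonons exactly cancels the Coulomb repulsion at large distances, so binding in the physical range can only come from correlations. We ask for which $\alpha$ and $B$ it occurs.

As far as we know, all existing proofs of \eqref{binding} with $U>2\alpha$ pass through the limit $\alpha\to\infty$, in which \eqref{H} reduces to the functional of Pekar and Tomasevich. For $B=0$ this route was taken by Miyao and Spohn \cite{MS}, and for general $N$ by Lewin \cite{Le} and by Anapolitanos and Landon \cite{AL}. For $B\neq0$, binding in the Pekar-Tomasevich model is due to Griesemer, Hantsch and Wellig \cite{GHW} for $N=2$, and to Anapolitanos and Griesemer \cite{AG} for all $N$. Griesemer and Wellig \cite{GW} and Wellig \cite{We} deduced binding of Fr\"ohlich polarons for large $\alpha$, with $B$ fixed or of order $\alpha^2$. Variational calculations at $B=0$ find bipolarons only above a critical coupling $\alpha\approx6.8$ \cite{VPD}, and they suggest that a magnetic field lowers this value \cite{SKVPD,BD}. In the opposite direction, Frank, Lieb, Seiringer and Thomas excluded binding for $B=0$ and large $U$ \cite{FLST}. Results on a single magnetic polaron can be found in \cite{Lo,FG,WZ}.

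In this paper we show that for $B\ne0$ the critical coupling is zero. For \emph{every} $\alpha>0$, \emph{every} $B\neq0$, every $N$ and any statistics,
\begin{equation}\label{doubling}
    E_{2N}<2E_N
\end{equation}
for all $U$ in some interval $[2\alpha,U_N)$ with $U_N>2\alpha$; see Theorem~\ref{main}. The case $N=1$ gives singlet and triplet bipolarons. It also follows that infinitely many $N$ are bound at $U=2\alpha$. In particular, a system of many polarons does not then decay into a gas of bipolarons; this alternative is raised, for $B=0$ and $U>2\alpha$, in \cite{FLST2}. Finally, any given $N$ is bound if $\alpha$ is small and $U$ is close to $2\alpha$; see Theorem~\ref{weak}. We do not estimate $U_N-2\alpha$, and we leave open whether all $N$ are bound at intermediate coupling.

The mechanism is as follows. The field pins each cluster to a line, and at $U=2\alpha$ two clusters on lines at a distance $R$ interact only through a van der Waals term of order $R^{-6}$. In one dimension any attraction binds, as in the work of Avron, Herbst and Simon on negative ions \cite{AHS3}. The difficulty is to show that this term is attractive. The argument of Lieb and Thirring \cite{LT}, used in \cite{Le}, treats the interaction as a perturbation of two independent systems, but our clusters share one quantized field. The path integral has a complex weight, which rules out Jensen's inequality. Moreover, dispersion forces between magnetically biased bodies can have repulsive parts \cite{GGKK}. We therefore compute the interaction. A Gross transformation \cite{Ne,GWu} removes its Coulomb part. We then merge the two phonon clouds with the identification map of scattering theory \cite{HS,DG} and expand its deviation from an isometry. The result, Theorem~\ref{criterion}, is a coefficient of London type that is bilinear in the response functions of the two clusters. It is positive when the clusters are identical.

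Section~2 establishes the existence and the properties of cluster ground states, and Section~3 contains the results on binding. Four technical lemmas are proved in the appendix.

\section{The Magnetic Fr\"ohlich Hamiltonian}

We fix $\alpha>0$, $U\ge0$ and $A(x)=\frac B2e_3\wedge x$ with $B>0$. Every non-zero constant field is of this form up to a rotation and a change of gauge. The electron space is $L^2(\R^3;\C^q)^{\otimes N}$, or its symmetric or its antisymmetric subspace, with the same choice for all $N$. Spin indices are suppressed, and vectors such as $D_j\Psi$ are regarded as elements of the full tensor product. Repeated Cartesian indices are summed over unless stated otherwise. For a function $\xi(k)$ we write $\xi_x(k)=e^{-ik\cdot x}\xi(k)$.

The operator $H_N$ is defined by its form on $\QQ=\{\Psi\mid D_j\Psi,\ \NN^{1/2}\Psi\in L^2\}$. This rests on the bound of Lieb and Yamazaki \cite{LY}: for every $\eps>0$ and every function $b$ with $|b|\le1$,
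\begin{equation}\label{LY}
  |\sprod{\Psi}{b(\NN)a(v_{x_j})\Psi}|\le\eps\big(\|D_j\Psi\|^2+\|\NN^{1/2}\Psi\|^2\big)+C_\eps\|\Psi\|^2 .
\end{equation}
It follows on writing $e^{ik\cdot x_j}=\sum_i[D_j^i,k_i|k|^{-2}e^{ik\cdot x_j}]$ for large $|k|$.

We shall work after a Gross transformation. Let
$$
  f(k)=\frac{\sqrt\alpha}{\sqrt2\,\pi|k|(1+k^2)},\qquad g(k)=kf(k),\qquad \WW=e^{a(F)-a^*(F)},\quad F=\sum_jf_{x_j}.
$$
Then $\WW^*a(k)\WW=a(k)-F(k)$ and $\WW^*D_j\WW=J_j:=D_j+\phi(g_{x_j})$. Since $f$ and $g$ are square integrable, $\WW$ maps $\QQ$ onto itself. The form of $\WW^*H_N\WW-E_N$ is
\begin{align}
 \fh(\Phi,\Psi)=&\sum_j\Big[\sprod{D_j\Phi}{D_j\Psi}+2\sprod{a(g_{x_j})\Phi}{D_j\Psi}+2\sprod{D_j\Phi}{a(g_{x_j})\Psi}\nonumber\\
  &\qquad+\sprod{\phi(g_{x_j})\Phi}{\phi(g_{x_j})\Psi}\Big]\nonumber\\
  &+\Big\langle\Phi,\Big(\NN+\sum_{i<j}u(x_i-x_j)-\tfrac32\alpha N-E_N\Big)\Psi\Big\rangle,\label{gross}
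\end{align}
where
$$
 u(x)=\frac{U-2\alpha}{|x|}+\alpha e^{-|x|}\Big(\frac2{|x|}-1\Big).
$$
Indeed, the terms linear in the field add up to $\sum_j\phi((k^2f)_{x_j})$. They cancel the commutators that arise on moving $D_j$ to the right of $a^*(g_{x_j})$ and to the left of $a(g_{x_j})$. The remaining scalars give $u$ and the constant. The computation is done with an ultraviolet cutoff, which is then removed on $\QQ$; compare \cite{Ne,GWu}.

We write $\fh(\Psi)=\fh(\Psi,\Psi)$. For bounded Lipschitz functions $\chi(x)$, assumed real in the second formula,
\begin{align}
 \fh(\Phi,\chi\Psi)-\fh(\bar\chi\Phi,\Psi)&=-i\sum_j\big(\sprod{J_j\Phi}{(\nabla_j\chi)\Psi}+\sprod{\Phi}{\nabla_j\chi\cdot J_j\Psi}\big),\label{comm}\\
 \fh(\chi\Psi)&=\Rea\fh(\chi^2\Psi,\Psi)+\||\nabla\chi|\Psi\|^2.\label{IMS}
\end{align}

Next we fix the momentum along the field, following \cite{LLP,AHS2}. Let $X=N^{-1}\sum_jx_j$, $y_j=x_j-X$ and $\bar x=(X_1,X_2,y)$, with the measure normalized by $dx=dX_3\,d\bar x$. Let $\KK$ be the space of $\FF$-valued $L^2$-functions of $\bar x$ with the chosen statistics, and let $P_f$ be the phonon momentum. For $p=Pe_3$ and $\xi\in\KK$ we define the \emph{lift}
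\begin{equation}\label{lift}
   \hat\xi(x)=e^{iPX_3}e^{-iX\cdot P_f}\xi(\bar x).
\end{equation}
Acting on lifts, $D_j$, $a(g_{x_j})$ and $a(k)$ become
$$
 D_j(p):=D_j+(p-P_f)/N,\qquad a(g_{y_j}),\qquad e^{-ik\cdot X}a(k).
$$
For any $p\in\R^3$, the first two substitutions turn \eqref{gross} into the form $\fh_p$ of an operator $h(p)$ in $\KK$. The bound \eqref{LY}, the Gross transformation and \eqref{IMS} carry over to $\KK$. We set
\begin{gather*}
 J_j(p)=D_j(p)+\phi(g_{y_j}),\qquad J(p,k)=\sum_je^{-ik\cdot y_j}J_j(p),\qquad J(p)=J(p,0),\\
 \RR_n(p)=(h(p)+n)^{-1}.
\end{gather*}
The form domain of $h(p)$ does not depend on $p$, and uniformly in $p$,
\begin{gather}
  h(p+k)=h(p)+\tfrac2Nk\cdot J(p)+\tfrac1Nk^2,\label{shift}\\
  \sum_j\|D_j(p)\xi\|^2+\|\NN^{1/2}\xi\|^2\le C\big(\fh_p(\xi)+\|\xi\|^2\big).\label{coercive}
\end{gather}
The operator $\WW^*H_N\WW-E_N$ is the direct integral of the $h(Pe_3)$, and $h(p)$ is gauge equivalent to $h(p_3e_3)$. Hence $h(p)\ge0$ for all $p$, and $\inf_P\inf\operatorname{spec}h(Pe_3)=0$.

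The first two components of $K=-i\nabla_X-NA(X)$ generate the magnetic translations. They form a canonical pair that commutes with $D_j(p)$, $y_j$ and all field operators. Thus $h(p)$ and $\kappa:=K_1^2+K_2^2-NB\ge0$ act on different tensor factors of $\KK$, and $h(p)+\kappa$ has the same spectral bottom as $h(p)$. By a \emph{ground state} we mean a normalized $\psi\in\KK$ which satisfies $h(p)\psi=0=\kappa\psi$ for some $p=Pe_3$, and which is an eigenvector of the rotations about $e_3$.

Let $\Sw$ be the Fr\'echet space of vectors for which all the norms $\|\langle\bar x\rangle^me^{m\NN}\xi\|$ are finite. By Lemma~\ref{weights}, the operators $\RR_n(p)$ and $D_j(p)\RR_n(p)$, $n=1,2$, are continuous on $\Sw$, uniformly in $p$. We begin with a version of the pull-through formula, cf.\ \cite{Fr}.

\begin{lemma}\label{pull}
For all $\xi\in\KK$, $\int\|\RR_1(p-k)a(k)\xi\|^2dk\le C\|\xi\|^2$. If $\xi\in D(h(p))$ and $n\ge0$, then for a.e.\ $k$,
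$$
  a(k)\xi=\RR_{n+1}(p-k)\big[a(k)(h(p)+n)\xi-2g(k)\cdot J(p,k)\xi\big].
$$
\end{lemma}

\begin{proof}
By \eqref{coercive}, $\RR_1(p-k)(\NN+1)^{1/2}$ is bounded uniformly in $k$, which gives the first claim. From \eqref{gross}, the canonical commutation relations and $a(k)D_j(p)=D_j(p-k)a(k)$ we get
$$
 a(k)h(p)\xi=(h(p-k)+1)a(k)\xi+2g(k)\cdot J(p,k)\xi
$$
in the form sense for $\xi$ in the core $\RR_1(p)\Sw$. This is the asserted identity for such $\xi$. Both of its sides are continuous from $D(h(p))$ to $L^2(\R^3;\KK)$.
\end{proof}

\begin{theorem}\label{exist}
If $N$ is bound, then there is a ground state, and every ground state belongs to $\Sw$.
\end{theorem}

\begin{proof}
Let $p_n=P_ne_3$ and $\eps_n\to0$. Let $\psi_n$ be normalized vectors in the spectral subspace of $h(p_n)+\kappa$ for $[0,\eps_n]$. Such sequences exist, and $\|h(p_n)\psi_n\|,\|\kappa\psi_n\|\le\eps_n$. We show that $(P_n)$ is bounded and that $(\psi_n)$ is relatively compact. For the latter it suffices to find, in the electron factor and in the Fock factor of $\KK$ separately, finite rank projections that approximate $\psi_n$ to any given accuracy for large $n$.

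\emph{The cluster does not break up.} Let $N\ge2$, and let $\chi_r$ be a smooth function of $|y|/r$ which is $0$ for $|y|\le r$ and $1$ for $|y|\ge2r$. By \eqref{IMS}, $\fh_{p_n}(\chi_r\psi_n)\le\eps_n+Cr^{-2}$. Lemma~\ref{split}~(ii) and \eqref{coercive} then show that, for large $r$,
\begin{equation}\label{tight}
   \|\chi_r\psi_n\|^2+\sum_j\|\chi_rJ_j(p_n)\psi_n\|^2\le C(\eps_n+r^{-2}).
\end{equation}

\emph{The phonons do not escape.} By Lemma~\ref{pull}, $a(k)\psi_n=g(k)\cdot\theta_n(k)$ up to an error of size $O(\eps_n)$ in $L^2(\R^3;\KK)$, where
$$
 \theta_n(k)=-2\RR_1(p_n-k)J(p_n,k)\psi_n .
$$
These functions are uniformly bounded. By \eqref{shift} and \eqref{tight}, for $|k-k'|\le1$ and large $r$,
$$
  \|\theta_n(k)-\theta_n(k')\|\le Cr|k-k'|+C(\eps_n^{1/2}+r^{-1}).
$$
Given $\delta>0$, divide a large cube into small cubes $\Delta$, and let $\pi$ be the projection in $L^2(\R^3)$ onto the span of the functions $g^i1_\Delta$. Approximating $\theta_n$ by a constant on each $\Delta$, we obtain $\sprod{\psi_n}{d\Gamma(1-\pi)\psi_n}\le\delta$ for large $n$. Now $1-\Gamma(\pi)\le d\Gamma(1-\pi)$, and $\sprod{\psi_n}{\NN\psi_n}$ is bounded. So $\Gamma(\pi)1_{\NN\le\Lambda}$, with $\Lambda$ large, is the desired projection in $\FF$.

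\emph{The electrons do not escape.} Let $Q_\Lambda=\Gamma(1_{|k|\le\Lambda})1_{\NN\le\Lambda}$. By the previous step, $\|(1-Q_\Lambda)\psi_n\|^2\le C(\Lambda^{-1}+\eps_n^2)$. This projection commutes with $D_j(p_n)$, $K$ and $y$, and $|P_f|\le\Lambda^2$ on its range. Hence $(D_j+p_n/N)Q_\Lambda\psi_n$ is bounded for fixed $\Lambda$. Since $\sum_je_3\cdot D_j=0$ in $\KK$, the sequence $(P_n)$ is bounded. So $D_jQ_\Lambda\psi_n$ and $KQ_\Lambda\psi_n$ are bounded, and $\sum_jD_j-K=2NA(X)$ shows that $X_1Q_\Lambda\psi_n$ and $X_2Q_\Lambda\psi_n$ are bounded too. Together with \eqref{tight}, Rellich's theorem provides the projection in the electron factor.

\emph{Conclusion.} Along a subsequence $p_n\to p$ and $\psi_n\to\psi$. By \eqref{shift} and lower semicontinuity, $(h(p)+\kappa)\psi=0$. Now fix any $p=Pe_3$ for which $h(p)+\kappa$ has a kernel. Compactness with $p_n=p$ excludes orthonormal sequences $(\psi_n)$. Hence this kernel has finite dimension, and $h(p)+\kappa\ge\delta(1-Q)$, where $\delta>0$ and $Q$ projects onto the kernel. The rotations about $e_3$ act on the kernel, so it contains a ground state.

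Let $\psi$ be in the kernel. Choose $r$ with $\|Q1_{|\bar x|\ge r}\|\le1/2$, and let $\chi=\min\{(|\bar x|-r)_+^m,\Lambda\}$. By \eqref{IMS} and its analog for $\kappa$,
$$
  \tfrac34\delta\|\chi\psi\|^2\le C\||\nabla\chi|\psi\|^2\le C_m\|\langle\bar x\rangle^{m-1}\psi\|^2 .
$$
Letting $\Lambda\to\infty$, we see by induction that $\langle\bar x\rangle^m\psi\in\KK$ for all $m$. By Lemma~\ref{weights}~(ii), $e^{m\NN}\psi\in\KK$ for all $m$. The Cauchy-Schwarz inequality now gives $\psi\in\Sw$.
\end{proof}

For the rest of this section, $N$ is bound and $\psi$ is a ground state with momentum $p$. The next lemma says that its phonon cloud has the form of a dipole field at large distances.

\begin{lemma}\label{cloud}
We have
$$
 a(k)\psi=g^i(k)\theta^i(k),\quad a(k)J^i_j(p)\psi=g^l(k)\lambda_j^{il}(k),\quad a(k')\theta^i(k)=g^l(k')\theta^{il}(k,k'),
$$
where
\begin{align*}
 \theta^i(k)&=-2\RR_1(p-k)J^i(p,k)\psi,\\
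 \lambda^{il}_j(k)&=J^i_j(p-k)\theta^l(k)+\delta_{il}e^{-ik\cdot y_j}\psi,\\
 \theta^{il}(k,k')&=-2\RR_2(p-k-k')\Big[J^l(p-k,k')\theta^i(k)+\sum_je^{-ik\cdot y_j}\lambda_j^{il}(k')\Big].
\end{align*}
These are smooth $\Sw$-valued functions. They and all their derivatives are bounded on $\R^3$ and $\R^6$, respectively.
\end{lemma}

\begin{proof}
The first and the third identity follow from Lemma~\ref{pull} with $n=0$ and $n=1$. The second follows from the commutation relations. Since $\psi=\RR_1(p)\psi$, we have $J_j(p)\psi\in\Sw$. By \eqref{shift}, $\nabla_p\RR_n(p)=-\frac2N\RR_n(p)J(p)\RR_n(p)$. So every derivative is a finite sum of products of operators $\RR_n(p')$, $J_j(p')\RR_n(p')$, $y_j$ and $e^{-ik\cdot y_j}$, applied to $\psi$ or $J_j(p)\psi$. All these operators are continuous on $\Sw$, uniformly in $p'$ and $k$.
\end{proof}

Let $h=h(p)$ and $\gamma^i=J^i(p)\psi$, and consider the Hermitian matrix of spectral measures
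$$
  \mu_{il}(dE)=\sprod{\gamma^i}{1_{dE}(h)\gamma^l}.
$$
Let $\mu_\pm$ be the spectral measures of the vectors $(\gamma^1\pm i\gamma^2)/\sqrt2$. We define the \emph{response matrix} of $\psi$ by
\begin{equation}\label{sigma}
  \sigma(\omega)=N-2\int\Big(\frac{\mu(dE)}{E+i\omega}+\frac{\mu(dE)^T}{E-i\omega}\Big),\qquad\omega\in\R\setminus\{0\}.
\end{equation}
Up to a constant factor, $\sigma(\omega)/\omega^2$ is the polarizability at imaginary frequency.

\begin{lemma}\label{response}
For each $i$ we have $\int E^{-1}\mu_{ii}(dE)\le N/4$. The only non-zero entries of $\sigma$ are $\sigma_{11}=\sigma_{22}=\sigma_\perp$, $\sigma_{33}=\sigma_\parallel$ and $\sigma_{12}=-\sigma_{21}=\sigma_+-\sigma_-=:\sigma_H$, where
$$
 \sigma_\perp=N-\int\frac{4E\,\mu_{11}(dE)}{E^2+\omega^2},\quad
 \sigma_\parallel=N-\int\frac{4E\,\mu_{33}(dE)}{E^2+\omega^2},\quad
 \sigma_\pm=\int\frac{2\omega\,\mu_\pm(dE)}{E^2+\omega^2}.
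$$
In particular $0\le\sigma_\perp,\sigma_\parallel\le N$ and $|\sigma_\pm|\le N/2$.
\end{lemma}

\begin{proof}
For $\xi$ in the form domain, \eqref{shift} gives
$$
 0\le\fh_{p+te_i}(\psi+t\xi)=\tfrac{2t}N\sprod{\psi}{\gamma^i}+t^2\Big(\fh_p(\xi)+\tfrac4N\Rea\sprod{\xi}{\gamma^i}+\tfrac1N\Big)+O(t^3).
$$
So the linear term vanishes and the bracket is non-negative. Minimizing over $\xi$ proves the first claim. The vectors $\gamma^1\pm i\gamma^2$ and $\gamma^3$ have three different angular momenta about $e_3$, and $h$ commutes with the rotations. Hence $\mu_{13}=\mu_{23}=0$, $\mu_{11}=\mu_{22}=(\mu_++\mu_-)/2$ and $\mu_{12}=(\mu_+-\mu_-)/2i$. The remaining claims follow from \eqref{sigma}.
\end{proof}

\section{Binding of Polarons}

Let $N$ and $N'$ be bound, with ground states $\psi$ and $\psi'$. Primes always refer to the second cluster. We define
\begin{equation}\label{C}
 C(\psi,\psi')=\int_\R\Big(19\,\sigma_\perp\sigma_\perp'+16\,\sigma_H\sigma_H'+3\,\sigma_\parallel\sigma_\parallel'
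 +5\,\sigma_\perp\sigma_\parallel'+5\,\sigma_\parallel\sigma_\perp'\Big)\frac{d\omega}{(1+\omega^2)^2}.
\end{equation}

\begin{theorem}\label{criterion}
Let $U=2\alpha$. If $C(\psi,\psi')>0$, then $E_{N+N'}<E_N+E_{N'}$.
\end{theorem}

We first draw the consequences. Two facts will be used. By induction on $N$ and subadditivity (Lemma~\ref{split}), every $N$ has a decomposition
\begin{equation}\label{decomp}
   N=\sum_in_i,\qquad E_N=\sum_iE_{n_i},\qquad\text{all $n_i$ bound}.
\end{equation}
Moreover, $E_N$ is concave in $U$, so strict inequalities at $U=2\alpha$ persist for nearby $U$.

\begin{theorem}\label{main}
For every $\alpha>0$, every non-zero constant magnetic field and every $N\ge1$ there is a $U_N>2\alpha$ such that
$$
   E_{2N}<2E_N\qquad\text{for}\quad2\alpha\le U<U_N .
$$
In particular, for $0\le U<U_1$ two polarons are bound and have a ground state.
\end{theorem}

\noindent\emph{Remark.} With $q=1$, the symmetric and the antisymmetric subspace describe the singlet and the triplet bipolaron. Both are covered.

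\begin{proof}
Let $U=2\alpha$, and let $n$ be bound with ground state $\psi$. In $C(\psi,\psi)$ all terms are non-negative by Lemma~\ref{response}, and $\sigma_\parallel(\omega)\to n$ as $\omega\to\infty$. Hence $C(\psi,\psi)>0$ and $E_{2n}<2E_n$. For general $N$, \eqref{decomp} gives
$$
 E_{2N}\le\sum_iE_{2n_i}<2\sum_iE_{n_i}=2E_N .
$$
The last assertion follows from the monotonicity of $E_2$ in $U$ and from Theorem~\ref{exist}.
\end{proof}

\begin{corollary}\label{large}
Let $U=2\alpha>0$. In every decomposition \eqref{decomp} the $n_i$ are distinct, so the largest one satisfies $n_i(n_i+1)\ge2N$. Hence infinitely many $N$ are bound, and each of them remains bound for $U$ slightly above $2\alpha$.
\end{corollary}

\begin{proof}
If $n_1=n_2$, then $E_N\le E_{2n_1}+\sum_{i\ge3}E_{n_i}<\sum_iE_{n_i}$, a contradiction.
\end{proof}

\noindent\emph{Remark.} Corollary~\ref{large} is derived from \eqref{doubling} in the same spirit as in the work of Gontier, Lewin and Nazar on a different model \cite{GLN}. For unequal clusters the term $\sigma_H\sigma_H'$ in \eqref{C} has no obvious sign, which is why we do not reach every $N$. At weak coupling this term can be controlled.

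\begin{theorem}\label{weak}
For every $N$ and every non-zero constant magnetic field there is an $\alpha_N>0$ with the following property. If $0<\alpha<\alpha_N$, then $N$ is bound for all $U$ in a neighborhood of $2\alpha$.
\end{theorem}

\begin{proof}
Let $U=2\alpha$, and let $n\le N$ be bound with ground state $\psi$. The phonon vacuum as a trial state shows that $E_n\le nE_1\le nB$. We apply \eqref{LY} to $\WW\psi$ and drop the Coulomb repulsion. For small $\alpha$ this gives
$$
  nB\ge(1-C\sqrt\alpha)\sum_j\|J_j(p)\psi\|^2-C\sqrt\alpha,
$$
with $C$ depending on $N$ only. On the other hand, $[J_j^1(p),J_j^2(p)]=-iB$ implies
$$
  \|J_j(p)\psi\|^2=B+\|(J_j^1(p)-iJ_j^2(p))\psi\|^2+\|J^3_j(p)\psi\|^2.
$$
So $\mu_-$ and $\mu_{33}$ have total mass $O(\sqrt\alpha)$. Therefore $\sigma_-$ and $n-\sigma_\parallel$ are $O(\sqrt\alpha/|\omega|)$, uniformly in $n\le N$ and $\psi$.

By Lemma~\ref{response}, the integrand of \eqref{C} is bounded below by
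$$
 \big(3\sigma_\parallel\sigma_\parallel'-16\sigma_+\sigma_-'-16\sigma_-\sigma_+'\big)(1+\omega^2)^{-2},
$$
and all these functions are uniformly bounded. By dominated convergence there is an $\alpha_N>0$ such that, for $\alpha<\alpha_N$, we have $C(\psi,\psi')>0$ for all ground states of bound $n,n'\le N$. If $N$ were not bound, there would be a decomposition \eqref{decomp} with at least two terms. Then $E_{n_1+n_2}<E_{n_1}+E_{n_2}$ would contradict subadditivity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{criterion}}]
Let $\fq$ be the form \eqref{gross} for $N+N'$ electrons without statistics, with $E_N+E_{N'}$ in place of $E_{N+N'}$. We construct a vector $\Upsilon$ with $\fq(\Upsilon)<0$.

\emph{The trial state.} The electron coordinates are $(x,x')$, and $R$ is a large parameter. Vectors in $\KK$ are lifted by \eqref{lift}. Vectors in $\KK'$ are first moved by the magnetic translation $e^{-iRK_1'}$ and then lifted. Thus
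$$
   \Psi_0=\hat\psi\otimes\hat\psi'
$$
is a function of $(x,x')$ with values in $\FF\otimes\FF$. It describes two independent clusters on parallel lines at distance $R$. We write $a$ and $a'$ for the annihilation operators in the two factors. The identification map $I:\FF\otimes\FF\to\FF$ and the operators $M_s$, with $M_0=1$ and $M:=M_1=I^*I$, are defined before Lemma~\ref{ident}.

Let $\chi,\chi_0\in C_0^\infty(\R)$ be real, with $\int\chi^4=1$ and $\chi_0=1$ near $0$. We set $L=R^6$ and $\zeta=\eta\eta'$, where
$$
 \eta(x)=\chi(X_3/L)\,\chi_0(|\bar x|/\sqrt R),\qquad\eta'(x')=\chi(X'_3/L)\,\chi_0(|\bar x'-Re_1|/\sqrt R).
$$
Let $z=X_3-X_3'$ and $d=(R^2+z^2)^{1/2}$. On $\supp\zeta$, all the differences $X-X'$, $x_j-X'$, $X-x_l'$ and $x_j-x_l'$ are equal to $(-R,0,z)+O(\sqrt R)$. We need the dipole kernel
$$
  T(x)=\alpha\,\frac{|x|^2-3xx^T}{|x|^5},\qquad G_R(z):=T(-R,0,z)=R^{-3}G_1(z/R).
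$$
Let $\ph^{il}$, $1\le i,l\le3$, be vectors in the algebraic tensor product $\RR_1(p)\Sw\otimes\RR'_1(p')\Sw'$, which is a core of $h+h'$. They do not depend on $R$ and will be chosen at the end. The trial state is
$$
   \Upsilon=\zeta I(\Psi_0+\Phi),\qquad\Phi=G_R^{il}(z)\,\hat\ph^{il}.
$$
It has the required symmetry in $x$ and in $x'$. On its support the two groups of electrons are separated by a plane. Hence (anti)symmetrization does not change the sign of $\fq(\Upsilon)$.

\emph{The interaction.} Let $\fq_0$ be the sum of the forms \eqref{gross} of the two clusters, each acting on its own Fock space. Let $b_j=a'(g_{x_j})$, and let $J_j=D_j+\phi(g_{x_j})$ act on the first Fock space. We claim that
\begin{equation}\label{intertwine}
   \fq(I\Xi,I\Psi)=\fq_0(M\Xi,\Psi)+\fw(\Xi,\Psi),
\end{equation}
where
\begin{align}
 \fw(\Xi,\Psi)=&\sum_{j=1}^N\Big[2\sprod{J_j\Xi}{Mb_j\Psi}+2\sprod{b_j\Xi}{Mb_j\Psi}-\sprod{\Xi}{Mb_j^2\Psi}\Big]\nonumber\\
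  &+(\text{clusters exchanged})+\sum_{j,l}\sprod{\Xi}{Mu(x_j-x_l')\Psi}.\label{w}
\end{align}
Here $\Xi$ has compact support, and $\Xi$, $\Psi$ and their first derivatives are locally square integrable with all exponential weights in the phonon number.

To see this, insert Lemma~\ref{ident}~(i) into \eqref{gross}. For an electron of the first cluster, let creation operators act on the first factor, and write $\phi=\phi(g_{x_j})$. The terms not contained in $\fq_0(M\Xi,\Psi)$ are
$$
 2\sprod{D_j\Xi}{Mb_j\Psi}+\sprod{\Xi}{M(2\phi\cdot b_j+b_j^2)\Psi}.
$$
From $\phi I=I(\phi+b_j)$ and its adjoint we get $M(\phi+b_j)=(\phi+b_j^*)M$, and \eqref{w} follows. Since $h\psi=0$ and $h'\psi'=0$, we also have
\begin{equation}\label{eigen}
  \fq_0(M\Xi,\Psi_0)=0 .
\end{equation}
Because $U=2\alpha$, the last sum in \eqref{w} is exponentially small in $R$ for the vectors considered below. We omit it.

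\emph{Bookkeeping.} By Lemma~\ref{cloud} and Fubini's theorem there is a function $m(\bar x)$, square integrable with all polynomial weights, with two properties. It bounds $\|e^{2\NN}\xi(\bar x)\|$ for each of the finitely many vectors $\xi\in\Sw$ occurring below. It also bounds the $L^2$-norms in $k$ and $k'$ of $e^{2\NN}\theta^i$, $e^{2\NN}\lambda^{il}_j$ and $e^{2\NN}\theta^{il}$ at $\bar x$, and of their derivatives up to order $9$ in each variable, with respect to the finite measure $\langle k\rangle^{-4}dk$ in each variable. Let $\varrho=m(\bar x)m'(\bar x'-Re_1)$. The regions where $\chi_0$ is not constant contribute $O(R^{-\infty})$ to the following integrals, and so
\begin{equation}\label{sizes}
 \int_{\supp\zeta}\frac{\varrho^2}{d^{6}}=O(R),\qquad\int|\nabla\zeta|^2\varrho^2=O(1),\qquad\int|\nabla\zeta|\frac{\varrho^2}{d}=O(\log R).
\end{equation}

Let $Q$ be a quadratic form on real symmetric matrices. We say that an expression \emph{contributes} $Q(G)$ if it equals $R\int Q(G_1(t))\,dt+o(R)$ as $R\to\infty$. For fixed vectors $\xi_1,\dots,\xi_4$ in the domain of $e^{\NN}$,
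\begin{equation}\label{average}
 \int\zeta^2\,G_R^{il}G_R^{mn}\,\sprod{\hat\xi_1\otimes\hat\xi_2}{M_s\,\hat\xi_3\otimes\hat\xi_4}\,dx\,dx'
 \ \ \text{contributes}\ \ G^{il}G^{mn}\sprod{\xi_1}{\xi_3}\sprod{\xi_2}{\xi_4},
\end{equation}
uniformly in $s\in[0,1]$. To verify this, use $X_3/L$, $t=z/R$, $\bar x$ and $\bar x'-Re_1$ as variables, note that $LR\cdot R^{-6}=R$, and apply Lemma~\ref{ident}~(iii) and dominated convergence. In the same way, an integrand that is $O(d^{-6}\varrho^2)$ with an additional factor tending to zero pointwise in these variables gives $o(R)$.

From now on, $\theta^i$, $\theta^{il}$ and $\lambda^{il}:=\sum_j\lambda_j^{il}$ without arguments denote the values at $k=k'=0$. Let
$$
   S_n=\int(1+E)^{-n}\mu(dE),\qquad\tau=N-2S_1-2S_1^T .
$$
The formulas of Lemma~\ref{cloud} give
\begin{equation}\label{products}
\begin{aligned}
 \sprod{\gamma^i}{\theta^m}&=-2(S_1)_{im},&\sprod{\theta^i}{\theta^m}&=4(S_2)_{im},\\
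 \sprod{\lambda^{im}}{\psi}&=N\delta_{im}-2(S_1)_{mi},\qquad&\sprod{\psi}{\theta^{im}}&=-\tau_{im}.
\end{aligned}
\end{equation}
The same lemma shows that
\begin{align}
 b_j^i\Psi_0&=\int g^i(k)g^l(k)e^{ik\cdot(x_j-X')}\,\hat\psi\otimes\hat\theta'^l(k)\,dk,\label{b1}\\
 a'(k)b^i_j\Psi_0&=e^{-ik\cdot X'}g^n(k)\int g^i(k')g^l(k')e^{ik'\cdot(x_j-X')}\,\hat\psi\otimes\hat\theta'^{ln}(k',k)\,dk'.\label{b2}
\end{align}
By Lemma~\ref{osc}~(i), on $\supp\zeta$ each such integral may be replaced by $G_R^{il}(z)$ times the amplitude at zero, with a relative error $O(R^{-1/2})$. Thus, in the Fock space norm with exponential weight,
\begin{equation}\label{b-asymp}
\begin{aligned}
 b_j^i\Psi_0&=G_R^{il}\,\hat\psi\otimes\hat\theta'^l+O(R^{-1/2}d^{-3}\varrho),\\
 b_j^2\Psi_0&=G_R^{il}G_R^{in}\,\hat\psi\otimes\hat\theta'^{ln}+O(R^{-1/2}d^{-6}\varrho).
\end{aligned}
\end{equation}

By \eqref{IMS}, \eqref{intertwine}, \eqref{eigen} and \eqref{sizes},
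\begin{equation}\label{q00}
   \fq(\zeta I\Psi_0)=\Rea\fw(\zeta^2\Psi_0,\Psi_0)+O(1).
\end{equation}
In the first term of \eqref{w} we may replace $J_j\zeta^2$ by $\zeta^2J_j$, at the cost of $O(\log R)$. We then write $M=1+(M-1)$ in this term.

\emph{The first order vanishes.} With $M$ replaced by $1$, the term in question is twice
\begin{equation}\label{first}
 \int dx'\,\eta'^2\sum_j\int dx\,\eta^2\,\sprod{J_j\hat\psi(x)}{\hat\psi(x)}\cdot\sprod{\hat\psi'(x')}{a(g_{x_j})\hat\psi'(x')}.
\end{equation}
We have $\sprod{J_j\hat\psi(x)}{\hat\psi(x)}=Y_j(x)+\frac i2\nabla_j\|\hat\psi(x)\|^2$ with $Y_j$ real. By \eqref{comm} and $h\psi=0$, the vector field $(Y_1,\dots,Y_N)$ is divergence free.

For fixed $x'$, \eqref{b1} and Lemma~\ref{osc}~(ii) show that the last factor in \eqref{first} equals $-i\nabla F(x_j-X')+O(d^{-9}m'^2)$. Here $|F|+|\nabla F|=O(d^{-1}m'^2)$ and $\Delta F=O(d^{-9}m'^2)$. We integrate by parts in $x$. In the term with $Y_j$ we move the gradient off $F$. In the other term we move it off $\|\hat\psi\|^2$. This bounds \eqref{first} by
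$$
  C\int_{\supp\zeta}\big(|\nabla\zeta|\,d^{-1}+d^{-9}\big)\varrho^2=O(\log R).
$$

\emph{The second order in $\Psi_0$.} By Lemma~\ref{ident}~(ii), the part with $M-1$ equals
$$
 2\sum_j\int_0^1\!ds\int dk\,\Big[\sprod{\zeta^2a(k)J_j\Psi_0}{M_sa'(k)b_j\Psi_0}+\sprod{\zeta^2a'(k)J_j\Psi_0}{M_sa(k)b_j\Psi_0}\Big].
$$
We insert Lemma~\ref{cloud}, \eqref{b1} and \eqref{b2}. At a fixed point $(x,x')$, the two summands become double integrals over $k$ and $k'$ of
$$
 g^m(k)g^n(k)e^{\pm ik\cdot(X-X')}\,g^i(k')g^l(k')e^{ik'\cdot(x_j-X')}
$$
times the respective amplitudes
$$
 \sprod{\hat\lambda_j^{im}(k)\otimes\hat\psi'}{M_s\,\hat\psi\otimes\hat\theta'^{ln}(k',k)},\qquad
 \sprod{J_j^i\hat\psi\otimes\hat\theta'^n(k)}{M_s\,\hat\theta^m(k)\otimes\hat\theta'^l(k')}.
$$
By Lemma~\ref{osc}~(i), applied in $k'$ and then in $k$, these integrals equal $G_R^{mn}G_R^{il}$ times the amplitudes at $k=k'=0$, up to $O(R^{-1/2}d^{-6}\varrho^2)$. By \eqref{average} and \eqref{products}, the part with $M-1$ therefore contributes
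$$
   -2\tr\big[(N-2S_1^T)G\tau'G\big]-16\tr\big[S_1GS_2'G\big].
$$
By \eqref{b-asymp}, \eqref{average} and \eqref{products}, the second and the third term of \eqref{w} contribute $8N\tr[GS_2'G]$ and $N\tr[G\tau'G]$. The matrix $G\tau'G$ is symmetric, so these four contributions add up to
$$
 -\tr[\tau G\tau'G]+8\tr[(N-2S_1)GS_2'G].
$$
Adding the terms with the clusters exchanged, we find that \eqref{q00} contributes
\begin{equation}\label{Q0}
 Q_0(G)=-2\tr[\tau G\tau'G]+8\tr[(N-2S_1)GS_2'G]+8\tr[S_2G(N'-2S_1')G].
\end{equation}

\emph{The terms with $\Phi$.} We have $\Phi=O(d^{-3}\varrho)$. A derivative falling on $\zeta G_R$ gains a factor $O(R^{-1/2})$. By Lemma~\ref{ident}~(iii), each operator $b_j$ acting on $\Phi$ gains a factor that tends to zero pointwise.

By \eqref{comm}, \eqref{intertwine}, \eqref{eigen} and \eqref{sizes},
$$
 \fq(\zeta I\Phi,\zeta I\Psi_0)=\fw(\zeta^2\Phi,\Psi_0)+O(\log R).
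$$
Only the first term of \eqref{w} and its counterpart for the other cluster are not $o(R)$. By \eqref{b-asymp} and \eqref{average} they contribute $\sprod{\ph_G}{w_G}$, where $\ph_G=G^{il}\ph^{il}$, $w_G=G^{il}w^{il}$ and
$$
  w^{il}=2\big(\gamma^i\otimes\theta'^l+\theta^i\otimes\gamma'^l\big)=-4\big((h+1)^{-1}+(h'+1)^{-1}\big)\gamma^i\otimes\gamma'^l .
$$

Next, $\fw(\zeta\Phi,\zeta\Phi)=o(R)$, because each term contains an operator $b_j$ or its counterpart acting on $\Phi$. By \eqref{gross}, $\fq_0(M\zeta\Phi,\zeta\Phi)$ is a sum of terms $\sprod{O_1\zeta\Phi}{MO_2\zeta\Phi}$. The operators $O_1$ and $O_2$ are among $1$, $D_j$, $a^*(g_{x_j})\cdot D_j$, $a(g_{x_j})$, $\phi(g_{x_j})^2$, $\NN$, $|u|^{1/2}$ and $u|u|^{-1/2}$, for either cluster. They map lifts to lifts, so \eqref{average} applies to each term. Hence $\fq(\zeta I\Phi)$ contributes $\sprod{\ph_G}{(h+h')\ph_G}$.

Altogether, $\fq(\Upsilon)$ contributes
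$$
  Q_0(G)+2\Rea\sprod{\ph_G}{w_G}+\sprod{\ph_G}{(h+h')\ph_G}.
$$
By Lemma~\ref{response}, $w^{il}\in D((h+h')^{-1/2})$. We choose $\ph^{il}$ close to $-(h+h'+\delta)^{-1}w^{il}$ in the graph norm, with $\delta>0$ small. The last quadratic form is then as close as we wish to
\begin{equation}\label{Qfull}
 Q(G)=Q_0(G)-16\iint\frac{(\nu+\nu')^2}{E+E'}\tr\big[\mu(dE)\,G\,\mu'(dE')^TG\big],
\end{equation}
where $\nu=(1+E)^{-1}$ and $\nu'=(1+E')^{-1}$. It remains to show that $\int Q(G_1(t))\,dt<0$.

\emph{The sign.} Let $\langle\cdot\rangle$ denote the average with respect to the probability measure $\frac2\pi(1+\omega^2)^{-2}d\omega$. A residue calculation gives $\langle(E\pm i\omega)^{-1}\rangle=\nu+\nu^2$. By partial fractions,
\begin{align*}
 \Big\langle\frac1{(E+i\omega)(E'+i\omega)}\Big\rangle&=\nu\nu'(1+\nu+\nu'),\\
 \Big\langle\frac1{(E+i\omega)(E'-i\omega)}\Big\rangle&=\nu\nu'+\frac{(\nu+\nu')^2}{E+E'}.
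\end{align*}
We insert \eqref{sigma} into $-2\langle\tr[\sigma G\sigma'G]\rangle$ and use the invariance of the trace under transposition. The result is
\begin{align*}
 &-2NN'\tr[G^2]+8N\tr[G(S_1'+S_2')G]+8N'\tr[G(S_1+S_2)G]\\
 &-16\iint\nu\nu'(1+\nu+\nu')\tr[\mu G\mu'G]-16\iint\Big(\nu\nu'+\frac{(\nu+\nu')^2}{E+E'}\Big)\tr[\mu G\mu'^TG].
\end{align*}
Expanding \eqref{Q0} and \eqref{Qfull} gives the same expression. Hence
\begin{equation}\label{london}
   Q(G)=-\frac4\pi\int_\R\tr\big[\sigma(\omega)G\sigma'(\omega)G\big]\frac{d\omega}{(1+\omega^2)^2}.
\end{equation}

For $G=G_1(t)$ we have $G^{12}=G^{23}=0$. With $r^2=1+t^2$, the other entries are
$$
 \frac{G^{11}}\alpha=\frac1{r^3}-\frac3{r^5},\qquad\frac{G^{22}}\alpha=\frac1{r^3},\qquad\frac{G^{33}}\alpha=\frac3{r^5}-\frac2{r^3},\qquad\frac{G^{13}}\alpha=\frac{3t}{r^5}.
$$
By Lemma~\ref{response},
\begin{align*}
 \tr[\sigma G\sigma'G]=\ &\sigma_\perp\sigma'_\perp\big((G^{11})^2+(G^{22})^2\big)-2\sigma_H\sigma_H'G^{11}G^{22}\\
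 &+\sigma_\parallel\sigma_\parallel'(G^{33})^2+(\sigma_\perp\sigma_\parallel'+\sigma_\parallel\sigma_\perp')(G^{13})^2 .
\end{align*}
The integrals of $r^{-6}$, $r^{-8}$ and $r^{-10}$ over $t\in\R$ are $48$, $40$ and $35$ times $\pi/128$. So the integrals of $(G^{11})^2+(G^{22})^2$, $-2G^{11}G^{22}$, $(G^{33})^2$ and $(G^{13})^2$ are $171$, $144$, $27$ and $45$ times $\alpha^2\pi/128$. With \eqref{C} and \eqref{london} we arrive at
$$
   \int_\R Q(G_1(t))\,dt=-\frac{9\alpha^2}{32}\,C(\psi,\psi')<0 .
$$
Thus $\fq(\Upsilon)<0$ for suitable $\ph^{il}$ and all large $R$.
\end{proof}

\appendix
\section{Appendix}

The first lemma uses the splitting of the phonon field into half-spaces, as in \cite{FLST,We}.

\begin{lemma}\label{split}
\begin{itemize}
\item[(i)] $E_{N+N'}\le E_N+E_{N'}$.
\item[(ii)] If $N\ge2$ is bound, then there are $r,c>0$ such that $\fh_p(\xi)\ge c\|\xi\|^2$ for all $p=Pe_3$ and all $\xi$ in the form domain that are supported in $\{|y|\ge r\}$.
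\end{itemize}
\end{lemma}

\begin{proof}
We use the representation \eqref{H}, with the phonons in position space, where $v_x(z)=\pi^{-3/2}|z-x|^{-2}$. For a half-space $S$ we have $\FF=\FF(S)\otimes\FF(S^c)$. If $x$ is at distance at least $\ell$ from $S$, then $\|1_Sv_x\|^2\le C/\ell$ and hence
\begin{equation}\label{far}
   \pm\phi(1_Sv_x)\le C\ell^{-1/2}(\NN+1).
\end{equation}

(i) States whose electrons and phonons are all supported in some ball are dense in $\QQ$. Take two such states with energies close to $E_N$ and $E_{N'}$, and translate one of them far away. Form their product in $\FF(S)\otimes\FF(S^c)$ and (anti)symmetrize. By \eqref{far} and the decay of the Coulomb potential, the energies add up in the limit.

(ii) Let $\vartheta\in C^\infty(\R;[0,1])$ be $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. For $i\in\{1,2,3\}$ and $t\in\Z$, let
$$
 \vartheta_{it}(x)=\prod_j\vartheta(e_i\cdot x_j/\ell-t)
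$$
if there are electrons on both sides of the plane $\{z_i=\ell t\}$, and let $\vartheta_{it}(x)=0$ otherwise. These functions are smooth and symmetric, and $\sum_{i,t}|\nabla\vartheta_{it}|^2\le C\ell^{-2}$. If $|y|\ge r:=C_N\ell$ with $C_N$ large, then at least one of them equals $1$. After normalization they form a quadratic partition of unity on $\{|y|\ge r\}$ with localization error $O(\ell^{-2})$.

The support of $\vartheta_{it}$ is a disjoint union of pieces, labeled by the set of electrons on one side of the plane. On a piece with $n$ electrons on that side, we drop the repulsion between the two groups. We also remove the coupling of each group to the phonons on the other side, using \eqref{far}. What remains is the sum of the compressions of $H_n$ and $H_{N-n}$ to $\FF(S)$ and $\FF(S^c)$, acting on a function with the right symmetry in each group. This sum is bounded below by $E_n+E_{N-n}$.

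Let $\Delta>0$ be the difference of the two sides of \eqref{binding}. For $\Psi$ supported in $\{|y|\ge r\}$ we have shown that
$$
  \sprod{\Psi}{(H_N-E_N)\Psi}\ge\Delta\|\Psi\|^2-C\ell^{-1/2}\sprod{\Psi}{(\NN+1)\Psi}.
$$
By \eqref{LY}, $\NN\le C(H_N-E_N+1)$. So for large $\ell$ the left side is at least $\frac\Delta2\|\Psi\|^2$. Apply this to $\Psi=\chi(X_3/L)\WW\hat\xi$ with $\chi\in C_0^\infty(\R)$, and let $L\to\infty$.
\end{proof}

\begin{lemma}\label{weights}
\begin{itemize}
\item[(i)] For $n=1,2$, the operators $\RR_n(p)$ and $D_j(p)\RR_n(p)$ are continuous on $\Sw$, uniformly in $p\in\R^3$.
\item[(ii)] If $h(p)\psi=0$, then $e^{m\NN}\psi\in\KK$ for all $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(h(p)+n)\xi=\xi_0$ with $n\in\{0,1,2\}$. We first treat the weights $e^{m\NN}$. The normal ordered form of a Weyl operator shows that $e^{m\NN}\WW^{\pm1}e^{-(m+1)\NN}$ is bounded. So we may pass to $\tilde\xi=\WW\xi$ and $\tilde\xi_0=\WW\xi_0$, that is, to the fiber of \eqref{H}. Let $\beta=e^{m\min\{\NN,\Lambda\}}$. Testing the equation with $\beta^2\tilde\xi$ and dropping positive terms gives
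\begin{align*}
 \Rea\sprod{\beta\tilde\xi}{\beta\tilde\xi_0}\ge\ &\sum_j\|D_j(p)\beta\tilde\xi\|^2+\sprod{\beta\tilde\xi}{(\NN-E_N)\beta\tilde\xi}\\
 &+2\sqrt\alpha\sum_j\Rea\sprod{\beta\tilde\xi}{b(\NN)a(v_{y_j})\beta\tilde\xi}
\end{align*}
with $1\le b\le\cosh m$. We use \eqref{LY} and the inequality $\beta^2\le\eps\NN\beta^2+C_{m,\eps}$, and we let $\Lambda\to\infty$. This yields
$$
   \sum_j\|e^{m\NN}D_j(p)\tilde\xi\|+\|e^{m\NN}\tilde\xi\|\le C_m\big(\|e^{m\NN}\tilde\xi_0\|+\|\xi\|\big).
$$
With $n=0$ and $\xi_0=0$ this proves (ii).

For $n\ge1$ we have $\|\xi\|\le\|\xi_0\|$. Let $\chi=\min\{(r^2+|\bar x|^2)^{m/2},\Lambda\}$, with $r$ so large that $|\nabla\chi|\le\chi/2$. By \eqref{IMS},
$$
  \fh_p(\chi\xi)+\tfrac34\|\chi\xi\|^2\le\|\chi\xi\|\,\|\chi\xi_0\|.
$$
By \eqref{coercive} this bounds $\langle\bar x\rangle^m\xi$ and $\langle\bar x\rangle^mD_j(p)\xi$ in terms of $\langle\bar x\rangle^m\xi_0$. The two kinds of weights are combined by the Cauchy-Schwarz inequality.
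\end{proof}

\begin{lemma}\label{osc}
Let $b$ be a function on $\R^3$ with values in a Hilbert space, such that
$$
 \|b\|_*:=\sum_{|\beta|\le9}\int\|\partial^\beta b(k)\|\,\langle k\rangle^{-4}dk<\infty .
$$
Let $Z^{il}(x)=\int g^i(k)g^l(k)e^{ik\cdot x}b(k)\,dk$. Then, for $|x|\ge1$:
\begin{itemize}
\item[(i)] $\|Z^{il}(x)-T^{il}(x)b(0)\|\le C\|b\|_*|x|^{-4}$.
\item[(ii)] For each $l$ there is a smooth function $F$ such that, for all $i$,
$$
 \|Z^{il}+i\partial_iF\|+\|\Delta F\|\le C\|b\|_*|x|^{-9},\qquad\|F\|+\|\nabla F\|\le C\|b\|_*|x|^{-1}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\vartheta\in C_0^\infty(\R^3)$ be $1$ near the origin. All derivatives of $(1-\vartheta)g^ig^l$ are $O(\langle k\rangle^{-4})$. By nine integrations by parts, this part of the integral is $O(\|b\|_*|x|^{-9})$. On $\supp\vartheta$, the $C^5$-norm of $b$ is bounded by $C\|b\|_*$, by the Sobolev inequality.

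(i) For constant $b$ the claim follows from
$$
  \int g^i(k)g^l(k)e^{ik\cdot x}dk=-\alpha\,\partial_i\partial_l\Big(\frac{1-e^{-|x|}}{|x|}-\frac{e^{-|x|}}2\Big).
$$
So we may assume that $b(0)=0$. Then $s=\vartheta g^ig^lb$ satisfies $\|\partial^\beta s\|\le C\|b\|_*|k|^{1-|\beta|}$ for $|\beta|\le5$. We estimate the integral of $\vartheta(|x|k)s(k)e^{ik\cdot x}$ by its absolute value. In the remaining integral we integrate by parts five times. Both parts are $O(\|b\|_*|x|^{-4})$.

(ii) Let $F(x)=\int\vartheta fg^l\,e^{ik\cdot x}b\,dk$. Then $-i\partial_iF$ is the part of $Z^{il}$ with the cutoff $\vartheta$. The function $k^2fg^l=\frac{\alpha}{2\pi^2}k_l(1+k^2)^{-2}$ is smooth, so nine integrations by parts give the bound on $\Delta F$. The functions $fg^l$ and $g^ig^l$ are in $W^{1,1}_{\rm loc}$, so one integration by parts gives the bounds on $F$ and $\nabla F$.
\end{proof}

We identify $\FF\otimes\FF$ with the Fock space over $L^2(\R^3)\oplus L^2(\R^3)$. With $\Gamma$ denoting second quantization and $\iota(\xi,\xi')=\xi+\xi'$, we set
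$$
   I=\Gamma(\iota),\qquad M_s=\Gamma\begin{pmatrix}1&s\\s&1\end{pmatrix},\quad0\le s\le1 .
$$
Then $M_0=1$, $M_1=I^*I$ and $0\le M_s\le2^{\NN+\NN'}$.

\begin{lemma}\label{ident}
The following holds on vectors in the domain of $e^{\NN+\NN'}$.
\begin{itemize}
\item[(i)] $a^*(\xi)I=Ia^*(\xi)=Ia'^*(\xi)$, $\ a(\xi)I=I(a(\xi)+a'(\xi))$ and $\NN I=I(\NN+\NN')$.
\item[(ii)] $\displaystyle\frac d{ds}\sprod{\Xi}{M_s\Psi}=\int\big(\sprod{a(k)\Xi}{M_sa'(k)\Psi}+\sprod{a'(k)\Xi}{M_sa(k)\Psi}\big)\,dk$.
\item[(iii)] Let $u_1,\dots,u_4\in D(e^{\NN})$ and $V=e^{-iX\cdot P_f}\otimes e^{-iX'\cdot P_f}$. Then, uniformly in $s$,
$$
  \sprod{V(u_1\otimes u_2)}{(M_s-1)V(u_3\otimes u_4)}\to0\qquad(|X-X'|\to\infty).
$$
If $u_1\in D(e^{2\NN})$, then also $\|e^{\NN}a(g_z)u_1\|\to0$ as $|z|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $a^*(\iota\xi)\Gamma(\iota)=\Gamma(\iota)a^*(\xi)$ and $a(\xi)\Gamma(\iota)=\Gamma(\iota)a(\iota^*\xi)$. Part (ii) is the product rule in each sector of fixed phonon number.

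For (iii) we write (ii) in position space. The functions $\rho_i(z)=\|2^{\NN/2}a(z)u_i\|$ belong to $L^2(\R^3)$. The expression in question is bounded by a constant times
$$
  \int\big(\rho_1(z-X)\rho_4(z-X')+\rho_3(z-X)\rho_2(z-X')\big)\,dz,
$$
which tends to zero. Finally, the map $\xi\mapsto e^{\NN}a(\xi)u_1$ is Hilbert-Schmidt, and $g_z\rightharpoonup0$ as $|z|\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} I.~Anapolitanos and M.~Griesemer. Multipolarons in a constant magnetic field. \emph{Ann. Henri Poincar\'e} 15 (2014), 1037--1059.

\bibitem{AL} I.~Anapolitanos and B.~Landon. The ground state energy of the multi-polaron in the strong coupling limit. \emph{Lett. Math. Phys.} 103 (2013), 1347--1366.

\bibitem{AHS2} J.~E.~Avron, I.~W.~Herbst and B.~Simon. Separation of center of mass in homogeneous magnetic fields. \emph{Ann. Physics} 114 (1978), 431--451.

\bibitem{AHS3} J.~E.~Avron, I.~W.~Herbst and B.~Simon. Schr\"odinger operators with magnetic fields. III. Atoms in homogeneous magnetic field. \emph{Comm. Math. Phys.} 79 (1981), 529--572.

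\bibitem{BD} F.~Brosens and J.~T.~Devreese. Stability of bipolarons in the presence of a magnetic field. \emph{Phys. Rev. B} 54 (1996), 9792--9808.

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard. Asymptotic completeness in quantum field theory. Massive Pauli-Fierz Hamiltonians. \emph{Rev. Math. Phys.} 11 (1999), 383--450.

\bibitem{FG} R.~L.~Frank and L.~Geisinger. The ground state energy of a polaron in a strong magnetic field. \emph{Comm. Math. Phys.} 338 (2015), 1--29.

\bibitem{FLST} R.~L.~Frank, E.~H.~Lieb, R.~Seiringer and L.~E.~Thomas. Stability and absence of binding for multi-polaron systems. \emph{Publ. Math. IH\'ES} 113 (2011), 39--67.

\bibitem{FLST2} R.~L.~Frank, E.~H.~Lieb, R.~Seiringer and L.~E.~Thomas. Ground state properties of multi-polaron systems. arXiv:1209.3717.

\bibitem{Fr} J.~Fr\"ohlich. Existence of dressed one electron states in a class of persistent models. \emph{Fortschr. Phys.} 22 (1974), 159--198.

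\bibitem{GGKK} D.~Gelbwaser-Klimovsky, N.~Graham, M.~Kardar and M.~Kr\"uger. Equilibrium forces on non-reciprocal materials. arXiv:2205.13470.

\bibitem{GLN} D.~Gontier, M.~Lewin and F.~Q.~Nazar. The nonlinear Schr\"odinger equation for orthonormal functions: existence of ground states. \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1203--1254.

\bibitem{GHW} M.~Griesemer, F.~Hantsch and D.~Wellig. On the magnetic Pekar functional and the existence of bipolarons. \emph{Rev. Math. Phys.} 24 (2012), 1250014.

\bibitem{GW} M.~Griesemer and D.~Wellig. The strong-coupling polaron in electromagnetic fields. arXiv:1304.2056.

\bibitem{GWu} M.~Griesemer and A.~W\"unsch. Self-adjointness and domain of the Fr\"ohlich Hamiltonian. \emph{J. Math. Phys.} 57 (2016), 021902.

\bibitem{HS} M.~H\"ubner and H.~Spohn. Radiative decay: nonperturbative approaches. \emph{Rev. Math. Phys.} 7 (1995), 363--387.

\bibitem{LLP} T.~D.~Lee, F.~E.~Low and D.~Pines. The motion of slow electrons in a polar crystal. \emph{Phys. Rev.} 90 (1953), 297--302.

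\bibitem{Le} M.~Lewin. Geometric methods for nonlinear many-body quantum systems. \emph{J. Funct. Anal.} 260 (2011), 3535--3595.

\bibitem{LT} E.~H.~Lieb and W.~E.~Thirring. Universal nature of van der Waals forces for Coulomb systems. \emph{Phys. Rev. A} 34 (1986), 40--46.

\bibitem{LY} E.~H.~Lieb and K.~Yamazaki. Ground-state energy and effective mass of the polaron. \emph{Phys. Rev.} 111 (1958), 728--733.

\bibitem{Lo} H.~L\"owen. Spectral properties of an optical polaron in a magnetic field. \emph{J. Math. Phys.} 29 (1988), 1498--1504.

\bibitem{MS} T.~Miyao and H.~Spohn. The bipolaron in the strong coupling limit. \emph{Ann. Henri Poincar\'e} 8 (2007), 1333--1370.

\bibitem{Ne} E.~Nelson. Interaction of nonrelativistic particles with a quantized scalar field. \emph{J. Math. Phys.} 5 (1964), 1190--1197.

\bibitem{SKVPD} M.~A.~Smondyrev, E.~A.~Kochetov, G.~Verbist, F.~M.~Peeters and J.~T.~Devreese. Equivalence of 3D bipolarons in a strong magnetic field to 1D bipolarons. \emph{Europhys. Lett.} 19 (1992), 519--524.

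\bibitem{VPD} G.~Verbist, F.~M.~Peeters and J.~T.~Devreese. Large bipolarons in two and three dimensions. \emph{Phys. Rev. B} 43 (1991), 2712--2720.

\bibitem{We} D.~Wellig. On the strong coupling limit of many-polaron systems in electromagnetic fields. arXiv:1308.5118.

\bibitem{WZ} S.~Wu and H.~Zhang. Axial symmetry and strong-field behavior of magnetopolaron ground states. arXiv:2610.11936.

\end{thebibliography}

\end{document}
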